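\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\spl{\mathfrak{sp}}
\def\kk{\mathfrak k}
\def\A{\mathcal A}
\def\W{\mathcal W}
\def\Weyl{\mathbb W}
\def\bM{\mathbf M}
\def\bY{\mathbf Y}
\def\Ch{\widehat C}
\def\half{\tfrac12}
\def\red{/\!\!/\!\!/}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\title[Olshanski homomorphism in types $B$, $C$, $D$]
{Olshanski homomorphism and truncated Yangians\\ of types $B$, $C$, $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
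We construct an analog of the Olshanski homomorphism for the Drinfeld Yangians of $\so_N$ and $\spl_N$. We use it to prove that truncated Yangians of types $B$, $C$, $D$ are quantum Hamiltonian reductions of Weyl algebras, as predicted by three-dimensional mirror symmetry. The isomorphism and the correspondence of parameters are explicit. The result applies to every slice at the base point of the affine Grassmannian in types $B$ and $C$, and to every such slice fixed by the diagram involution in type $D$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A transversal slice in the affine Grassmannian of a simple group is quantized by a \emph{truncated Yangian} \cite{GKLO}, \cite{KWWY}. The same algebra is the quantized Coulomb branch of a quiver gauge theory \cite{BFN}, \cite{NW}. If this theory is mirror to another gauge theory, then the algebra should also be a quantized Higgs branch, that is, a quantum Hamiltonian reduction of a Weyl algebra. In type $A$, truncated Yangians are known to be Hamiltonian reductions \cite{BK}, \cite{WWY}, and this quantizes the Mirkovi\'c--Vybornov isomorphism \cite{MV}. The first result of this kind is the Olshanski homomorphism from $Y(\gl_N)$ to the centralizer $U(\gl_{N+m})^{\gl_m}$ \cite{Ol}.

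For quivers of types $B$, $C$, $D$, brane constructions suggest mirror theories with a symplectic or an orthogonal gauge factor \cite{Ka}, \cite{HZ}, \cite{CFHM}. However, the algebraic constructions of type $A$ do not carry over. The centralizers in orthogonal and symplectic enveloping algebras \cite{MO}, their oscillator versions \cite{KN2}, and the finite $W$-algebras of these types \cite{TT}, \cite{LWW} all lead to \emph{twisted} Yangians. In this paper we find the homomorphism for the Yangians $Y(\so_N)$ and $Y(\spl_N)$ themselves, and we prove the mirror statement for their unshifted truncations.

\subsection{}
Let $\g$ be $\so_N$ or $\spl_N$, of rank $n$. Put $K_0=Sp_m$ in the first case and $K_0=O_m$ in the second. The space $\C^m\otimes\C^N$ is symplectic. Let $\Weyl$ be its Weyl algebra, $X$ the $m\times N$ matrix of generators of $\Weyl$, and $D$ the adjoint matrix. Let $E$ be the matrix of generators of $U(\gl_m)$. We show in Theorem \ref{hom} that the formula
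\begin{equation}\label{T}
T(u)\mapsto 1-D(u-E)^{-1}X
\end{equation}
defines a surjection from the extended Yangian of $\g$ onto the quantum Hamiltonian reduction
\[
\A_m=\bigl(U(\gl_m)\otimes\Weyl\bigr)\red K_0 .
\]

\subsection{}\label{intro main}
Call a nonzero partition $\lambda$ \emph{admissible} if it has at most $n$ parts (at most $n-1$ parts in type $D$) and, for orthogonal $\g$, its size is even. We regard $\lambda$ as a dominant coweight of $\g$. Let $\W^\lambda$ be the corresponding slice at the base point of the affine Grassmannian. Let $k_1\ge\dots\ge k_s$ be the lengths of the columns of $\lambda$. Put $m=m_0=|\lambda|$ and $m_a=k_{a+1}+\dots+k_s$. The quiver
\begin{equation}\label{quiver}
GL_{m_{s-1}}\ \text{---}\ \cdots\ \text{---}\ GL_{m_1}\ \text{---}\ K_0\ \text{---}\ \boxed{\C^N}
\end{equation}
defines a symplectic representation $\bM$ of the group $K=K_0\times\prod_{a=1}^{s-1}GL_{m_a}$. For $c=(c_1,\dots,c_s)\in\C^s$, let $\A^\lambda(c)$ be the quantum Hamiltonian reduction of the Weyl algebra of $\bM$ defined in Section \ref{the reduction}. Put
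\begin{equation}\label{Z}
Z_i(u)=\prod_{a:\,k_a=i}(u-c_a),\qquad i=1,\dots,n,
\end{equation}
with two exceptions: in type $C$ put $Z_n(u)=\prod_{a:\,k_a=n}\bigl((u-c_a)^2-\frac14\bigr)$, and in type $D$ put $Z_n(u)=Z_{n-1}(u)$. Let $Y^\lambda(Z)$ be the truncated Yangian with parameters $Z=(Z_1,\dots,Z_n)$.

\begin{thm}\label{main}
For every admissible $\lambda$ and every $c\in\C^s$, formula \eqref{T} induces an isomorphism
\[
Y^\lambda(Z)\cong\A^\lambda(c).
\]
Moreover, $\gr\A^\lambda(c)=\C[\W^\lambda]$, and the scheme-theoretic Hamiltonian reduction of $\bM$ by $K$ is isomorphic to $\W^\lambda$.
\end{thm}

In type $B$ the theorem covers all unshifted truncated Yangians, with all values of the parameters. In types $C$ and $D$ it covers all values of the parameters when $\lambda$ has at most $n-1$ and $n-2$ parts, respectively. For the remaining admissible $\lambda$, the parameters at the last node are restricted as above. We do not treat shifted Yangians, nor the coweights of type $D$ with $\lambda_n\ne0$.

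\subsection{}
The proof has three steps. First, we check the $RTT$ relation for \eqref{T} and express the images of the Cartan series through Capelli determinants. Second, we identify the classical reduction with $\W^\lambda$. Here a dimension estimate gives at once that the zero fiber of the moment map is a reduced complete intersection and that it maps onto the slice. Third, we show that $Y^\lambda(Z)$ and $\A^\lambda(c)$ are quotients of one algebra, whose classical limit is generically reduced, and we compare Gelfand--Kirillov dimensions.

\subsection{}
Let us indicate the closest earlier work. If $X$ and $D$ are independent matrices of coordinates and derivatives, then \eqref{T} is, up to conventions, the oscillator form of the Olshanski homomorphism for $Y(\gl_N)$ studied by Khoroshkin and Nazarov \cite{KN1}. In \cite{KN2} they replace $\gl_m$ by the Lie algebra of $K_0$ and get twisted Yangians. We keep $\gl_m$ and impose the moment map equation for $K_0$. Matrices $T(u)$ of types $B$, $C$, $D$ whose entries are difference operators were constructed from the Coulomb side by Frassek and Tsymbaliuk \cite{FT}.

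In type $D$, the commutative part of Theorem \ref{main} is close to the description of Coulomb branches by symmetric bow varieties due to de Campos Affonso \cite{dCA}. The general linear part of the quiver \eqref{quiver} is the one of Kraft and Procesi \cite{KP}. To our knowledge, the isomorphism of quantized algebras was known only in small cases, such as minimal nilpotent orbits.

\subsection{}
Section \ref{prelim} fixes the notation and states the results that we quote. Sections \ref{sec hom}, \ref{sec var} and \ref{sec quant} carry out the three steps of the proof.

\section{Preliminaries}\label{prelim}

\subsection{Orthogonal and symplectic Yangians}\label{yangians}
Let $G=SO_N$ and $\theta=1$, or $G=Sp_N$ and $\theta=-1$. Put $n=\lfloor N/2\rfloor$ and $\kappa=N/2-\theta$. We assume $n\ge2$ in types $B$, $C$ and $n\ge3$ in type $D$. Let $\gamma_{ij}=\pm\delta_{i+j,N+1}$, with the minus sign exactly when $\theta=-1$ and $i>n$. Then $\gamma_{ji}=\theta\gamma_{ij}$ and $\sum_j\gamma_{ij}\gamma_{kj}=\delta_{ik}$. We write $\gamma$ for the vector in $\C^N\otimes\C^N$ with coordinates $\gamma_{ij}$, and $\gamma^*$ for the covector with the same coordinates. The flip of two tensor factors is always denoted by $P$.

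The extended Yangian $\widetilde Y(\g)$ is generated by the coefficients of an $N\times N$ matrix $T(u)=1+O(u^{-1})$ subject to
\begin{equation}\label{RTT}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v),\qquad R(w)=1-\frac Pw+\frac{\gamma\gamma^*}{w-\kappa}.
\end{equation}
The following facts are proved in \cite{AMR}. There is a central series $z(u)$ with $T_2(u)T_1(u+\kappa)\gamma=z(u)\gamma$. Define $y(u)=1+O(u^{-1})$ by $y(u)y(u+\kappa)=z(u)$. The coefficients of $\overline T(u)=y(u)^{-1}T(u)$ generate the Yangian $Y(\g)$. Filter $Y(\g)$ by giving degree $r$ to the coefficients of $u^{-r}$. Then $\gr Y(\g)$ is the algebra of functions on the group $G_1[[u^{-1}]]$ of series $g(u)\in G[[u^{-1}]]$ with constant term $1$, and the symbol of $\overline T(u)$ is $g(u)$. The coefficients of $u^{-1}$ span a copy of $\g$, which acts on $\gr Y(\g)$ by conjugation of $g(u)$.

Let $h_1(u),\dots,h_N(u)$ be the diagonal factors in the Gauss decomposition of $T(u)$. Thus $h_{k+1}(u)$ is the first diagonal entry of the Schur complement of the upper-left $k\times k$ block. By \cite{JLM}, the Cartan series of the Drinfeld presentation of $Y(\g)$ are
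\begin{equation}\label{Hi}
H_i(u)=\frac{h_{i+1}(u-\frac{i-1}2)}{h_i(u-\frac{i-1}2)}
\end{equation}
for $i<n$ and for $i=n$ in type $B$, and
\begin{equation}\label{Hn}
H_n(u)=\frac{h_{n+1}(u-\frac n2)}{h_n(u-\frac n2)}\ \text{ in type $C$},\qquad
H_n(u)=\frac{h_{n+1}(u-\frac{n-2}2)}{h_{n-1}(u-\frac{n-2}2)}\ \text{ in type $D$}.
\end{equation}
Here the simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$, and $\alpha_n=\varepsilon_n$, $2\varepsilon_n$, $\varepsilon_{n-1}+\varepsilon_n$ in types $B$, $C$, $D$. The vectors $\varepsilon_i$ are orthonormal. We put $d_i=(\alpha_i,\alpha_i)/2$ and $a_{ij}=(\alpha_i,\alpha_j)/d_i$.

\subsection{Slices and truncated Yangians}\label{truncated}
An admissible partition $\lambda$ is a dominant element of the coroot lattice, and $-w_0\lambda=\lambda$. Put $v_i=\langle\lambda,\omega_i\rangle$, where $\omega_i$ are the fundamental weights.

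Let $G_1[u^{-1}]$ be the group of polynomial elements of $G_1[[u^{-1}]]$. Each $g\in G_1[u^{-1}]$ lies in $G[[u]]\,u^\nu\,G[[u]]$ for a unique dominant $\nu$ in the coroot lattice. We call $\nu$ the \emph{type} of $g$. The slice $\W^\lambda$ is the variety of all $g$ of type $\nu\le\lambda$. It is irreducible, the elements of type $\lambda$ form a dense open subset, and
\begin{equation}\label{dim}
\dim\W^\lambda=\langle\lambda,2\rho\rangle=\sum_i\lambda_i(N+1-\theta-2i).
\end{equation}
Let $V_i$ be the fundamental representations of the simply connected cover of $G$; the group $G_1[[u^{-1}]]$ lifts to this cover. An element $g$ belongs to $\W^\lambda$ if and only if, for every $i$, its matrix in $V_i$ is a polynomial in $u^{-1}$ of degree at most $v_i$. See \cite[Section 2]{KWWY} for these facts.

Fix monic polynomials $Z_i(u)$ of degrees $\langle\lambda,\alpha_i\rangle$. Since the Cartan matrix is invertible, there are unique series $W_i(u)=u^{v_i}(1+O(u^{-1}))$ with coefficients in the commutative algebra generated by the Cartan series such that
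\begin{equation}\label{GKLO}
H_i(u)=Z_i(u)\,
\frac{\prod_{j\ne i}\prod_{p=1}^{-a_{ji}}W_j\bigl(u+\frac{d_j}2(1-a_{ji}-2p)\bigr)}
{W_i(u+\frac{d_i}2)\,W_i(u-\frac{d_i}2)}.
\end{equation}
Let $J\subset Y(\g)$ be the two-sided ideal generated by the coefficients of the negative powers of $u$ in all $W_i(u)$.

The truncated Yangian $Y^\lambda(Z)$ is the image of $Y(\g)$ under the homomorphism of \cite{GKLO} to an algebra of difference operators with rational coefficients. This homomorphism sends each $W_i(u)$ to a polynomial. Formula \eqref{GKLO} differs from the formulas in the literature only by shifts and a rescaling of the variables. We need only the following properties.

\begin{thm}[{\cite[Section 4]{KWWY}; see also \cite[Appendix B]{BFN}, \cite{NW}}]\label{known}
The algebra $Y^\lambda(Z)$ is a quotient of $Y(\g)/J$. It is a domain of Gelfand--Kirillov dimension $\dim\W^\lambda$.
\end{thm}

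\subsection{Quantum Hamiltonian reduction}\label{QHR}
Let a reductive group $K$ act rationally on an algebra $\mathcal B$, with a quantum moment map $\mu:\kk\to\mathcal B$. Put $\mathcal B\red K=(\mathcal B/\mathcal B\mu(\kk))^K$. We use two standard facts.

(i) A $K$-invariant element of the \emph{right} ideal $\mu(\kk)\mathcal B$ is zero in $\mathcal B\red K$. Indeed, $\mu(\xi)b$ and $b\mu(\xi)$ differ by $\xi\cdot b$, so they have the same projection to the invariants.

(ii) Suppose that $\mathcal B$ is filtered, $\gr\mathcal B$ is a polynomial algebra, and the symbols of the components of $\mu$ form a regular sequence. Then $\gr(\mathcal B\red K)$ is the algebra of $K$-invariant functions on the zero scheme of these symbols; see \cite{Ho}. In this paper the generators of $U(\gl_m)$ have degree $1$, and the generators of Weyl algebras have degree $1/2$.

\subsection{Capelli determinants}
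Let $E=(E_{ab})$ be the matrix of standard generators of $U(\gl_m)$. The Capelli determinant $C(u)$ is the polynomial with central coefficients which acts on the module of highest weight $\nu$ as $\prod_{a=1}^m(u-\nu_a-m+a)$. It satisfies
\begin{equation}\label{CH}
C(E)=0,\qquad C(E^t+m-1)=0,\qquad 1-\tr\,(u-E)^{-1}=\frac{C(u-1)}{C(u)};
\end{equation}
see \cite[Chapter 7]{Mo}. The next lemma is an oscillator form of the quantum Cramer rule.

\begin{lem}\label{rank one}
Let $x$ be a column of $m$ variables and $\partial$ the row of the corresponding derivatives, all commuting with $U(\gl_m)$. Let $C'(u)$ be the Capelli determinant of $E'=E+x\partial$. Then
\[
1-\partial(u-E)^{-1}x=\frac{C'(u-1)}{C(u)}.
\]
\end{lem}

\begin{proof}
Denote the left hand side by $t(u)$. Its coefficients belong to the algebra $\mathcal R$ of $GL_m$-invariants. The invariants of a matrix $A$, a column $x$ and a row $p$ are freely generated by the coefficients of the characteristic polynomials of $A$ and $A+xp$. The coefficients of $C$ and $C'$ commute, so $\mathcal R$ is the polynomial algebra on them.

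By \eqref{CH}, $t(u)C(u)$ is a polynomial. Next, $t(u)^{-1}=1+\partial(u-E')^{-1}x$. Induction on $r$ gives $(E'^{\,r}x)^t=x^t(E'^{\,t}+m)^r$. Hence $t(u)^{-1}C'(u-1)$ is a polynomial, again by \eqref{CH}. These two polynomials are monic of degree $m$, and their product is $C(u)C'(u-1)$. Both $C(u)$ and $C'(u-1)$ are irreducible in $\mathcal R[u]$, and $t(u)\ne1$. Therefore $t(u)C(u)=C'(u-1)$.
\end{proof}

\section{The homomorphism on the level of $U(\gl_m)$}\label{sec hom}

\subsection{The construction}
In this subsection $N$ is any positive integer, even if $\theta=-1$. Let $m\ge1$, with $m$ even if $\theta=1$. Define $\beta_{ab}$, $\beta$, $\beta^*$ in the same way as $\gamma_{ij}$, $\gamma$, $\gamma^*$, with $(N,\theta)$ replaced by $(m,-\theta)$. Let $K_0\subset GL_m$ be the group preserving $\beta$. The Weyl algebra $\Weyl$ has generators $X_{ai}$, $1\le a\le m$, $1\le i\le N$, and relations
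\[
[X_{ai},X_{bj}]=\beta_{ab}\gamma_{ij}.
\]
Put $D_{ia}=\sum_{b,j}\beta_{ba}\gamma_{ji}X_{bj}$, so that $[D_{ia},X_{bj}]=\delta_{ab}\delta_{ij}$. In tensor notation, the definitions give
\begin{gather}
X_1D_2=D_2X_1-P,\quad X_1X_2-X_2X_1=\beta\gamma^*,\quad D_1D_2-D_2D_1=\gamma\beta^*,\label{comm}\\
X_1\gamma=D_2\beta,\quad X_2\gamma=-D_1\beta,\quad \gamma^*D_1=-\beta^*X_2,\quad \gamma^*D_2=\beta^*X_1.\label{slide}
\end{gather}
Also $P\gamma=\theta\gamma$ and $P\beta=-\theta\beta$, and similarly for $\gamma^*$ and $\beta^*$.

The group $K_0$ acts on $U(\gl_m)\otimes\Weyl$. It acts on the first factor by conjugation, and on $X_{1i},\dots,X_{mi}$ as on the standard basis $f_1,\dots,f_m$ of $\C^m$. Consider
\begin{align*}
\boldsymbol\mu&=(E_2-E_1)\beta+\half(X_1X_2+X_2X_1)\gamma,\\
\boldsymbol\mu^*&=\beta^*(E_1-E_2)+\half\gamma^*(D_1D_2+D_2D_1).
\end{align*}
The $\gl_m$-parts of the entries $\boldsymbol\mu_{ab}$ span the Lie algebra $\kk_0$ of $K_0$. The $\gl_m$-part of $\boldsymbol\mu_{ab}$ sends $f_d$ to $\beta_{ad}f_b+\theta\beta_{bd}f_a$. The commutator with its quadratic part sends $X_{di}$ to $\beta_{ad}X_{bi}+\theta\beta_{bd}X_{ai}$. Thus $\boldsymbol\mu_{ab}$ are the components of a quantum moment map for $K_0$. The entries of $\boldsymbol\mu^*$ span the same space, because $\boldsymbol\mu^*_{ab}=\sum_{c,d}\beta_{ca}\beta_{db}\,\boldsymbol\mu_{cd}$. We put $\A_m=(U(\gl_m)\otimes\Weyl)\red K_0$.

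\begin{thm}\label{hom}
The matrix $T(u)=1-D(u-E)^{-1}X$ satisfies \eqref{RTT} in $\A_m$, and
\begin{equation}\label{z}
T_2(u)T_1(u+\kappa)\gamma=\frac{C(u+\kappa-1)}{C(u+\kappa)}\,\gamma .
\end{equation}
The resulting homomorphism $\Phi:\widetilde Y(\g)\to\A_m$ is surjective, and $\A_m$ is a domain.
\end{thm}

\begin{proof}
The coefficients of $T(u)$ are $K_0$-invariant. Put
\[
L(u)=u-E,\quad \Gamma(u)=L(u)^{-1},\quad S(u)=D\Gamma(u)X,\quad w=u-v,\quad R^0=1-P/w .
\]
When the argument is omitted, $T_1$, $L_1$, $\Gamma_1$ are taken at $u$, and $T_2$, $L_2$, $\Gamma_2$ are taken at $v$. The relations of $\gl_m$ give $L_1L_2R^0=R^0L_2L_1$ and $[\Gamma_1,E_2]=\Gamma_1P-P\Gamma_1$. Hence
\begin{equation}\label{Gamma}
R^0\Gamma_1\Gamma_2=\Gamma_2\Gamma_1R^0,\qquad L_2\Gamma_1-\Gamma_1L_2=\Gamma_1P-P\Gamma_1 .
\end{equation}
We also have $\Gamma(u)\Gamma(v)=(\Gamma(v)-\Gamma(u))/w$. So the first relation in \eqref{comm} gives
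\begin{equation}\label{TT}
T_1T_2=\Lambda+D_1D_2\Gamma_1\Gamma_2X_1X_2,\qquad
T_2T_1=\Lambda'+D_2D_1\Gamma_2\Gamma_1X_2X_1,
\end{equation}
where
\begin{align*}
\Lambda&=1-S_1(u)-S_2(v)+\bigl(S_1(u)-S_1(v)\bigr)P/w,\\
\Lambda'&=1-S_1(u)-S_2(v)+\bigl(S_2(u)-S_2(v)\bigr)P/w .
\end{align*}
Both $w(\Lambda-\Lambda')$ and $P\Lambda-\Lambda'P$ are equal to $\bigl(S_1(u)-S_1(v)-S_2(u)+S_2(v)\bigr)P$. Thus $R^0\Lambda=\Lambda'R^0$. By \eqref{comm},
\[
R^0D_1D_2=D_2D_1R^0+\gamma\beta^*,\qquad X_2X_1R^0=R^0X_1X_2-\beta\gamma^*.
\]
Together with \eqref{Gamma} and \eqref{TT}, this yields
\begin{equation}\label{defect}
R^0T_1T_2-T_2T_1R^0=\gamma\beta^*\,\Gamma_1\Gamma_2X_1X_2+D_2D_1\Gamma_2\Gamma_1\,\beta\gamma^*.
\end{equation}

We now compute $T_2T_1\gamma$ and $\gamma^*T_1T_2$. The second relation in \eqref{Gamma} implies
\begin{equation}\label{move}
\begin{split}
\Gamma_1\beta&=\Gamma_2\Gamma_1(L_2-\theta)\beta+\theta\,\Gamma_2(v)\Gamma_2(u)\beta,\\
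\beta^*\Gamma_1&=\beta^*(L_2-\theta)\Gamma_1\Gamma_2+\theta\,\beta^*\Gamma_2(u)\Gamma_2(v).
\end{split}
\end{equation}
From \eqref{comm}, \eqref{slide} and $\beta^*\Gamma_1\beta=\tr\Gamma(u)$ we get
\begin{align*}
S_1(u)\gamma&=D_2D_1\Gamma_1\beta+\tr\Gamma(u)\,\gamma, &
S_2(v)\gamma&=-D_2D_1\Gamma_2\beta,\\
\gamma^*S_1(u)&=-\beta^*\Gamma_1X_1X_2+\tr\Gamma(u)\,\gamma^*, &
\gamma^*S_2(v)&=\beta^*\Gamma_2X_1X_2 .
\end{align*}
Put $\varphi=1-\tr\Gamma(u)$. Substitute these formulas into \eqref{TT}, and then use \eqref{move}:
\begin{align*}
T_2T_1\gamma
&=\varphi\gamma+D_2D_1\bigl(\Gamma_2-\Gamma_1+\theta\,\Gamma_2(v)\Gamma_2(u)\bigr)\beta
+D_2D_1\Gamma_2\Gamma_1X_2X_1\gamma\\
&=\varphi\gamma+D_2D_1\Gamma_2\Gamma_1\bigl((L_1-L_2+\theta)\beta+X_2X_1\gamma\bigr)\\
&=\varphi\gamma+D_2D_1\Gamma_2\Gamma_1\bigl((w-\kappa)\beta+\boldsymbol\mu\bigr).
\end{align*}
In the last step we used $(X_1X_2-X_2X_1)\gamma=N\beta$. In the same way,
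\begin{align*}
\gamma^*T_1T_2
&=\varphi\gamma^*+\beta^*\bigl(\Gamma_1-\Gamma_2-\theta\,\Gamma_2(u)\Gamma_2(v)\bigr)X_1X_2
+\gamma^*D_1D_2\Gamma_1\Gamma_2X_1X_2\\
&=\varphi\gamma^*+\bigl(\beta^*(L_2-L_1-\theta)+\gamma^*D_1D_2\bigr)\Gamma_1\Gamma_2X_1X_2\\
&=\varphi\gamma^*+\bigl(-(w-\kappa)\beta^*+\boldsymbol\mu^*\bigr)\Gamma_1\Gamma_2X_1X_2 .
\end{align*}
The terms containing $\boldsymbol\mu$ and $\boldsymbol\mu^*$ are $K_0$-invariant. They vanish in $\A_m$, the second one by Section \ref{QHR}(i). Therefore $\gamma\gamma^*T_1T_2-T_2T_1\gamma\gamma^*$ equals $-(w-\kappa)$ times the right hand side of \eqref{defect}. This is relation \eqref{RTT}. Setting $w=\kappa$ in the formula for $T_2T_1\gamma$ and using \eqref{CH}, we get \eqref{z}.

Let $A$ be the symbol of $E$, and put $A^\dagger=\beta A^t\beta^{-1}$, where $\beta$ is viewed as a matrix. The vanishing of the symbol of $\boldsymbol\mu$ is the equation
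\begin{equation}\label{moment}
A^\dagger=A+XD .
\end{equation}
It expresses $A-A^\dagger$ through $X$. So its independent components form a regular sequence, and their zero scheme is an affine space. By Section \ref{QHR}(ii), $\gr\A_m$ is the algebra of $K_0$-invariants on this space. Hence $\A_m$ is a domain.

By the first fundamental theorem for $K_0$ \cite{Pr}, the invariants are generated by the traces of words $M$ in $A$, $A^\dagger$ and by the entries of the matrices $DMX$. Using \eqref{moment}, we see that
\begin{equation}\label{generators}
\gr\A_m\ \text{ is generated by $\tr A^r$ and by the entries of $DA^rX$},\quad r\ge0 .
\end{equation}
These are the symbols of the coefficients of $\varphi$ and of $T(u)$, up to sign. So $\Phi$ is surjective.
\end{proof}

\subsection{The images of the Cartan series}
From now on we denote elements of $\widetilde Y(\g)$ and their images by the same letters. Let $x_i$ be the $i$-th column of $X$, and let $\partial_i$ be the $i$-th row of $D$. For $0\le k\le n$, the entries of
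\[
E^{(k)}=E+x_1\partial_1+\dots+x_k\partial_k
\]
satisfy the relations of $\gl_m$. Let $C_k(u)$ be the Capelli determinant of $E^{(k)}$, and put $\Ch_k(u)=C_k(u-\frac k2)$. For $k\le l$, the coefficients of $C_k$ commute with the entries of $E^{(l)}$. So the coefficients of $C_0,\dots,C_n$ generate a commutative subalgebra $\mathcal C\subset\A_m$.

\begin{prop}\label{cartan}
The following formulas hold in $\A_m$. For $i<n$,
\begin{equation}\label{HA}
H_i(u)=\frac{\Ch_{i-1}(u)\,\Ch_{i+1}(u)}{\Ch_i(u+\half)\,\Ch_i(u-\half)} .
\end{equation}
In type $C$,
\begin{equation}\label{HC}
H_n(u)=\frac{\Ch_{n-1}(u+\half)\,\Ch_{n-1}(u-\half)}{\Ch_n(u+1)\,\Ch_n(u-1)} .
\end{equation}
In type $D$, there are monic polynomials $F_\pm\in\mathcal C[u]$ of degree $m/2$ such that
\begin{equation}\label{HD}
\Ch_n(u)=F_+(u+\half)F_+(u-\half),\quad \Ch_{n-1}(u)=F_+(u)F_-(u),\quad
H_n(u)=\frac{\Ch_{n-2}(u)}{\Ch_n(u)} .
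\end{equation}
In type $B$, there is a monic polynomial $F\in\mathcal C[u]$ of degree $m/2$ such that
\begin{equation}\label{HB}
\Ch_n(u)=F(u+\tfrac14)F(u-\tfrac14),\qquad H_n(u)=\frac{\Ch_{n-1}(u)}{\Ch_n(u)} .
\end{equation}
\end{prop}

\begin{proof}
Over any ring, the Schur complement of the upper-left $k\times k$ block of $1-D(u-E)^{-1}X$ has the entries
\[
\delta_{ij}-\partial_i(u-E^{(k)})^{-1}x_j,\qquad i,j>k .
\]
Let $T^{(k)}(u)$ be its submatrix with $k<i,j\le N-k$. The columns $x_j$ with $k<j\le N-k$ commute with $E^{(k)}$. The moment map formed from $E^{(k)}$ and these columns is again $\boldsymbol\mu$, since the elements of $\kk_0$ are traceless. So Theorem \ref{hom} applies to $T^{(k)}(u)$, with $N-2k$ and $E^{(k)}$ in place of $N$ and $E$.

By Lemma \ref{rank one},
\begin{equation}\label{hk}
h_k(u)=\frac{C_k(u-1)}{C_{k-1}(u)},\qquad k=1,\dots,n .
\end{equation}
Substituting this into \eqref{Hi}, we get \eqref{HA}.

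Let $N=2n$. Apply \eqref{z} to the $2\times2$ matrix $T^{(n-1)}$, for which $\kappa=1-\theta$. Multiply both sides on the left by $T_2^{(n-1)}(u)^{-1}$, and compare the coordinates with indices $(n,n+1)$. The last diagonal entry of $T^{(n-1)}(u)^{-1}$ is $h_{n+1}(u)^{-1}$, so we obtain
\[
h_{n+1}(u)\,h_n(u+1-\theta)=\frac{C_{n-1}(u-\theta)}{C_{n-1}(u+1-\theta)} .
\]
By \eqref{hk}, this means that
\begin{equation}\label{hn+1}
h_{n+1}(u)=\frac{C_{n-1}(u-\theta)}{C_n(u-\theta)} .
\end{equation}
Now \eqref{Hn} gives \eqref{HC} and the last formula in \eqref{HD}.

Consider type $D$, and write $T^{(n-1)}=(t_{ij})_{i,j=1,2}$. The first coordinate of \eqref{z} reads $t_{11}t_{12}+t_{12}t_{11}=0$. Looking at the leading term, we conclude that $t_{12}=0$. Hence $h_{n+1}=t_{22}$. Let $C^-(u)$ be the Capelli determinant of $E^-=E^{(n-1)}+x_{n+1}\partial_{n+1}$, and put $\Ch^-(u)=C^-(u-\frac n2)$. By Lemma \ref{rank one}, $h_{n+1}(u)=C^-(u-1)/C_{n-1}(u)$. Comparison with \eqref{hn+1} shows that $\Ch^-\in\mathcal C[u]$ and
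\begin{equation}\label{CC}
\Ch_n(u)\,\Ch^-(u)=\Ch_{n-1}(u+\half)\,\Ch_{n-1}(u-\half).
\end{equation}

Let $q(u)=u^{m/2}(1+O(u^{-1}))$ be the series over the center of $U(\gl_m)$ defined by $q(u+\half)q(u-\half)=C(u)$. An irreducible $GL_m$-module with a nonzero $Sp_m$-fixed vector has highest weight $\nu$ with $\nu_{2a-1}=\nu_{2a}$ for all $a$. On such a module $q(u)$ is a polynomial. So the coefficients of the negative powers of $u$ in $q(u)$ annihilate $\C[GL_m/Sp_m]$. Therefore they belong to $U(\gl_m)\spl_m$. Each of the homomorphisms $E\mapsto E^{(n)}$ and $E\mapsto E^-$ restricts on $\spl_m$ to the moment map $\boldsymbol\mu$. Hence the two images of $q(u-\frac n2)$ in $\A_m$ are polynomials, which we call $F_+$ and $F_-$. They satisfy
\[
F_+(u+\half)F_+(u-\half)=\Ch_n(u),\qquad F_-(u+\half)F_-(u-\half)=\Ch^-(u).
\]
A monic series $f$ is determined by $f(u+\half)f(u-\half)$. So $F_\pm\in\mathcal C[u]$, and \eqref{CC} gives $\Ch_{n-1}=F_+F_-$.

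Finally, consider type $B$. Define a series $F(u)=u^{m/2}(1+O(u^{-1}))$ over $\mathcal C$ by the first formula in \eqref{HB}. Here $T^{(n)}$ is the $1\times1$ matrix $h_{n+1}$, and $\kappa=-\half$ for it. So \eqref{z} reads
\[
h_{n+1}(u)\,h_{n+1}(u-\half)=\frac{C_n(u-\frac32)}{C_n(u-\half)} .
\]
The unique solution with constant term $1$ is $h_{n+1}(u-\frac n2)=F(u-\frac54)/F(u-\frac14)$. Together with \eqref{Hi} and \eqref{hk}, this gives the formula for $H_n$.

It remains to show that $F$ is a polynomial. By \eqref{CH}, $h_{n+1}(u)C_n(u)$ is a polynomial. After a shift of $u$, it equals
\[
F(u+\tfrac34)F(u-\tfrac34)=\frac{\Ch_n(u+\half)\,\Ch_n(u-\half)}{\Ch_n(u)} .
\]
The algebra $\mathcal C$ is a domain, so we may consider the $m$ roots of $\Ch_n$ in a field containing it. By the last formula, every root differs from another root by $\pm\half$. On the other hand, at $X=0$ the symbol of $\Ch_n(u)$ is the characteristic polynomial of an arbitrary matrix $A=A^\dagger$. This polynomial has $m/2$ algebraically independent coefficients. Hence the roots of $\Ch_n$ form at least $m/2$ classes modulo $\half\Z$. Each class contains at least two roots. So there are exactly $m/2$ classes, and they have the form $\{\xi_r+\frac14,\xi_r-\frac14\}$. Therefore $F(u)=\prod_r(u-\xi_r)$.
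\end{proof}

\section{The isomorphism on the level of varieties}\label{sec var}

\subsection{The quiver}\label{the quiver}
Fix an admissible $\lambda$, and define $k_a$, $m_a$ and $m$ as in Section \ref{intro main}. Let $\bY$ be the space of collections $(y^{(1)},\dots,y^{(s-1)})$, where $y^{(a)}$ is an $m_{a-1}\times m_a$ matrix. Put
\[
\bM=T^*\bY\oplus\Mat_{m\times N},\qquad K'=\prod_{a=1}^{s-1}GL_{m_a},\qquad K=K_0\times K' .
\]
The group $K$ acts on $\bM$ by changes of bases. Denote by $p^{(a)}$ the matrix dual to $y^{(a)}$, and by $X$ the component in $\Mat_{m\times N}$. Put $A=y^{(1)}p^{(1)}$; if $s=1$, put $A=0$. Let $\mu:\bM\to\kk^*$ be the moment map. The vanishing of its $K_0$-component is equation \eqref{moment}.

Let $\mathcal O_\lambda\subset\Mat_m$ be the nilpotent orbit of Jordan type $\lambda$. We use the following result of Kraft and Procesi \cite{KP}. The zero scheme of the moment map of $K'$ on $T^*\bY$ is a reduced irreducible complete intersection, and the map $A$ identifies its quotient by $K'$ with $\overline{\mathcal O}_\lambda$.

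If $A\in\mathcal O_\lambda$, then the matrix $A^a=\pm y^{(1)}\cdots y^{(a)}p^{(a)}\cdots p^{(1)}$ has rank $m_a$. So at such points all $y^{(a)}$ are injective, and the stabilizer in $K'$ is trivial. We have
\[
\dim T^*\bY-2\dim K'=m^2-\sum_ak_a^2=m^2-\sum_i(2i-1)\lambda_i .
\]
Since $2\dim K_0=m(m+\theta)$, formula \eqref{dim} gives
\begin{equation}\label{count}
\dim\bM-2\dim K=\dim\W^\lambda .
\end{equation}

\subsection{A dimension estimate}
The next lemma is a version of the familiar isotropy argument for nilpotent varieties of quivers; compare \cite{Lu}.

\begin{lem}\label{estimate}
Let $(\bM,\omega)$ be any symplectic representation of a reductive group $K$, with moment map $\mu$ and quotient map $\pi:\bM\to\Spec\C[\bM]^K$. For every irreducible component $\mathcal Z$ of $\mu^{-1}(0)$,
\[
2\dim\mathcal Z\le\dim\bM+\dim\pi(\mathcal Z).
\]
\end{lem}

\begin{proof}
We may assume that $K$ is connected. If $\omega$ has rank $r$ on a subspace of dimension $d$, then $d-r\le\dim\bM-d$. So it suffices to show that the generic rank of $\omega$ on $\mathcal Z$ is at most $\dim\pi(\mathcal Z)$. We will use that, at a point of $\mu^{-1}(0)$, the tangent space to the orbit is contained in $\ker d\mu$ and is orthogonal to it.

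For every point of $\bM$, the limit along some one-parameter subgroup exists and has a closed orbit \cite{Ke}. There are countably many one-parameter subgroups up to conjugation, and the points with closed orbits form a constructible set. Hence we can find a one-parameter subgroup $\sigma$ and a smooth irreducible locally closed subset $\mathcal Z'\subset\mathcal Z$ with two properties. First, the action map $K\times\mathcal Z'\to\mathcal Z$ is dominant. Second, for $\zeta\in\mathcal Z'$, the limit $\ell(\zeta)=\lim_{t\to0}\sigma(t)\zeta$ exists and has a closed orbit.

By the first property, the generic ranks of $\omega$ on $\mathcal Z$ and on $\mathcal Z'$ are equal. The set $\mathcal Z'$ lies in the sum of the nonnegative weight spaces of $\sigma$. On this sum, $\ell$ is the projection to the zero weight space, and $\omega=\ell^*\omega$. So the rank in question equals the generic rank of $\omega$ on $\ell(\mathcal Z')\subset\mu^{-1}(0)$. By the second property, every fiber of $\pi$ on $\ell(\mathcal Z')$ lies in one orbit. The tangent spaces to the generic fibers are therefore in the kernel of $\omega$. Hence the rank is at most $\dim\pi(\ell(\mathcal Z'))=\dim\pi(\mathcal Z)$.
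\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{classical}
The components of $\mu:\bM\to\kk^*$ form a regular sequence, and the scheme $\mu^{-1}(0)$ is reduced. The formula $g(u)=1-D(u-A)^{-1}X$ defines an isomorphism $\Spec\C[\mu^{-1}(0)]^K\cong\W^\lambda$.
\end{thm}

\begin{proof}
By the theorem of Kraft and Procesi, $\C[\mu^{-1}(0)]^K$ is a quotient of $\gr\A_m$ in which $\tr A^r=0$ for $r>0$. By \eqref{generators}, it is generated by the coefficients of $g(u)$. So $g$ is a closed embedding of $\Spec\C[\mu^{-1}(0)]^K$. The symbol of \eqref{z} is the equation $g_2(u)g_1(u)\gamma=\gamma$. Since $A$ is nilpotent, $g$ takes values in $G_1[u^{-1}]$.

Fix a point of $\mu^{-1}(0)$, and let $\nu$ be the type of $g$ at this point. Put $\mathcal L=\C^N[[u]]$. The operator $u$ on $(g\mathcal L+\mathcal L)/\mathcal L$ has Jordan type $\nu^+=(\nu_1,\dots,\nu_{n-1},|\nu_n|)$. For $b=\sum_rb_ru^r\in\mathcal L$, we have
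\[
gb\equiv-D(u-A)^{-1}\sum_rA^rXb_r\pmod{\mathcal L}.
\]
The map $\xi\mapsto D(u-A)^{-1}\xi \bmod\mathcal L$ intertwines $A$ with $u$. Hence $(g\mathcal L+\mathcal L)/\mathcal L$ is a quotient of the $\C[A]$-submodule $U\subset\C^m$ generated by the columns of $X$. So the diagram $\nu^+$ is contained in the Jordan type of $A$, which is dominated by $\lambda$. Therefore the partial sums of $\nu^+$ do not exceed those of $\lambda$. This implies $\langle\lambda-\nu,\omega_i\rangle\ge0$ for all $i$; in type $D$ we use here that $\lambda_n=0$. As $\lambda-\nu$ is in the coroot lattice, we get $\nu\le\lambda$, that is, $g\in\W^\lambda$.

If $\nu=\lambda$, the same argument shows that $U=\C^m$ and $A\in\mathcal O_\lambda$. An element of $K_0$ that fixes $A$ and $X$ is then the identity. By Section \ref{the quiver}, the stabilizer of the point in $K$ is trivial. So $d\mu$ is surjective at this point.

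The set $\mu^{-1}(0)$ contains the origin, so it is not empty. Let $\mathcal Z$ be one of its irreducible components. Since $g$ embeds $\pi(\mathcal Z)$ into $\W^\lambda$, Lemma \ref{estimate} and \eqref{count} give
\[
\dim\bM-\dim K\le\dim\mathcal Z\le\half\bigl(\dim\bM+\dim\pi(\mathcal Z)\bigr)\le\dim\bM-\dim K .
\]
All these inequalities are therefore equalities. Thus $\mu^{-1}(0)$ is a complete intersection, and each of its components dominates $\W^\lambda$. In particular, $\nu=\lambda$ at a generic point of each component. So $\mu^{-1}(0)$ is generically smooth, and hence reduced. It follows that $\Spec\C[\mu^{-1}(0)]^K$ is a reduced closed subscheme with underlying set $\W^\lambda$.
\end{proof}

\section{The isomorphism on the level of quantized algebras}\label{sec quant}

\subsection{The reduction}\label{the reduction}
Let $\mathcal D(\bY)$ be the algebra of polynomial differential operators on $\bY$. The Weyl algebra of $\bM$ is $\mathcal D(\bY)\otimes\Weyl$. For $1\le a<s$, an element $g\in GL_{m_a}$ acts on functions on $\bY$ by the substitution $y^{(a)}\mapsto y^{(a)}g$, $y^{(a+1)}\mapsto g^{-1}y^{(a+1)}$. Let $\rho_a:\gl_{m_a}\to\mathcal D(\bY)$ be the differential of this action. Given $c\in\C^s$, define $\chi_0,\dots,\chi_{s-1}$ by
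\begin{equation}\label{chi}
c_a=(\chi_0+\dots+\chi_{a-1})+(k_1+\dots+k_{a-1})+\frac{k_a-1}2,\qquad a=1,\dots,s .
\end{equation}
Map $U(\gl_m)$ to $\mathcal D(\bY)$ by
\begin{equation}\label{E}
E_{ab}\mapsto\chi_0\delta_{ab}+\sum_r y^{(1)}_{ar}\frac{\partial}{\partial y^{(1)}_{br}} .
\end{equation}
As the quantum moment map of $K$, take the image of $\boldsymbol\mu$ for the factor $K_0$, and take $\rho_a-\chi_a\tr$ for the factor $GL_{m_a}$. Define
\[
\A^\lambda(c)=\bigl(\mathcal D(\bY)\otimes\Weyl\bigr)\red K .
\]
Formula \eqref{E} induces a homomorphism $\A_m\to\A^\lambda(c)$. By Theorem \ref{classical} and Section \ref{QHR}(ii),
\begin{equation}\label{grA}
\gr\A^\lambda(c)=\C[\W^\lambda].
\end{equation}
In particular, $\A^\lambda(c)$ is a domain of Gelfand--Kirillov dimension $\dim\W^\lambda$.

\subsection{The truncation relations}
For $k>0$ put $[u]_k=\prod_{j=1}^k\bigl(u+\frac{k+1}2-j\bigr)$, and for $k\le0$ put $[u]_k=1$. Define
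\[
f_i(u)=\prod_{a=1}^s[u-c_a]_{k_a-i}.
\]

\begin{lem}\label{divisible}
For $0\le i\le n$, the image of $\Ch_i(u)$ in $\A^\lambda(c)[u]$ is divisible by $f_i(u)$. In particular, the image of $C(u)$ is $f_0(u)$.
\end{lem}

\begin{proof}
Let $K''$ be the commutator subgroup of $K'$. We first check that $\mathcal D(\bY)\red K''$ acts faithfully on $\C[\bY]^{K''}$. Let $\bY^\circ\subset\bY$ be the open set where all $y^{(a)}$ are injective; the group $K'$ acts freely on it. Let $\mathcal N'\subset\mathcal N''$ be the zero schemes of the moment maps of $K'$ and $K''$ on $T^*\bY$. Since $\mathcal N'$ is a complete intersection, so is $\mathcal N''$. Every component of $\mathcal N''$ is a cone, and $\mathcal N'$ is irreducible. By counting dimensions, every component contains $\mathcal N'$, and hence meets $T^*\bY^\circ$. So $\mathcal N''$ is reduced, and its intersection with $T^*\bY^\circ$ is dense in it. By Section \ref{QHR}(ii), a nonzero element of $\mathcal D(\bY)\red K''$ defines a nonzero differential operator on $\bY^\circ/K''$. The function field of this variety is the field of fractions of $\C[\bY]^{K''}$, since $K''$ has no characters. This proves faithfulness.

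Keep $\chi_0$ fixed, and replace $\chi_a$, $a\ge1$, in \eqref{chi} by the operators $\rho_a(1)/m_a$. They commute with the image of $U(\gl_m)\otimes\Weyl$, and they become $\chi_a$ in $\A^\lambda(c)$. By faithfulness, it suffices to show that the remainder of $\Ch_i(u)$ modulo the resulting polynomial $f_i(u)$ acts by zero on $\C[\bY]^{K''}\otimes\C[x_1,\dots,x_i]$.

By the Cauchy formula, $\C[\bY]^{K''}$ is the direct sum of the joint eigenspaces of these operators, with eigenvalues $\chi_1,\dots,\chi_{s-1}\in\Z_{\ge0}$. Each eigenspace is an irreducible $\gl_m$-module. Its highest weight $\nu$ is given by
\[
\nu_r=\chi_0+\dots+\chi_{a-1}\qquad\text{for }\ m_a<r\le m_{a-1}.
\]
Consider an irreducible constituent of the tensor product of this module with $\C[x_1,\dots,x_i]$. By the Pieri rule, its highest weight $\nu'$ satisfies $\nu_r\le\nu'_r\le\nu_{r-i}$ for $r>i$. Hence $\nu'_r=\nu_r$ for $m_a+i<r\le m_{a-1}$. By \eqref{chi}, these indices $r$ contribute exactly the factor $[u-c_a]_{k_a-i}$ to the eigenvalue $\prod_r(u-\frac i2-\nu'_r-m+r)$ of $\Ch_i(u)$.
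\end{proof}

\begin{prop}\label{onto}
The composition $\Psi:Y(\g)\to\A_m\to\A^\lambda(c)$ is filtered, and $\gr\Psi$ is the restriction of functions from $G_1[[u^{-1}]]$ to $\W^\lambda$. In particular, $\Psi$ is surjective. If $Z$ is chosen as in Section \ref{intro main}, then $\Psi(J)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{divisible} and \eqref{z}, the series $z(u)$ and $y(u)$ become scalar in $\A^\lambda(c)$. So the symbol of the image of $\overline T(u)$ is $1-D(u-A)^{-1}X$. This gives the first statement.

For $k\ne0$ we have $[u]_{k+1}[u]_{k-1}=[u+\half]_k[u-\half]_k$. For $k=0$ the ratio of the two sides is $u$. Therefore
\begin{equation}\label{ff}
\frac{f_{i-1}(u)f_{i+1}(u)}{f_i(u+\half)f_i(u-\half)}=\prod_{a:\,k_a=i}(u-c_a).
\end{equation}
We also have $f_n=1$ and $f_{n-1}=\prod_{a:\,k_a=n}(u-c_a)$. In type $D$, $f_{n-1}=1$ and $f_{n-2}=\prod_{a:\,k_a=n-1}(u-c_a)$.

Define polynomials over $\A^\lambda(c)$ by $W'_i=\Ch_i/f_i$, with the following exceptions: $W'_n=F$ in type $B$, and $W'_{n-1}=F_-$, $W'_n=F_+$ in type $D$. In all cases $W'_i$ is monic of degree $v_i$. Substitute $\Ch_0=f_0$ and these definitions into \eqref{HA}--\eqref{HB}, and use \eqref{ff}. The result is the system \eqref{GKLO}, with $W'_i$ in place of $W_i$. Its solution is unique, so $\Psi(W_i(u))=W'_i(u)$. Hence $\Psi(J)=0$.
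\end{proof}

\subsection{Comparison of the two quotients}
Put $\overline Y=Y(\g)/J$. The scheme $\mathcal S$ in the next proof is the one studied in \cite{KWWY}, \cite{KMW}. We need only its generic reducedness, and we check this directly.

\begin{lem}\label{generic}
The scheme $\Spec\gr\overline Y$ is of finite type, its underlying set is $\W^\lambda$, and it is reduced at the points of type $\lambda$.
\end{lem}

\begin{proof}
Let $e_i\in V_i$ be a highest weight vector, and let $e_i^*\in V_i^*$ be the dual lowest weight vector. Put $\Delta_i=\langle e_i^*,g(u)e_i\rangle$. By \eqref{Hi} and \eqref{Hn}, the symbol of $H_i(u)$ is $\prod_j\Delta_j^{-a_{ji}}$. So by \eqref{GKLO} the symbol of $u^{-v_i}W_i(u)$ is $\Delta_i$. The ideal $\gr J$ is stable under conjugation, and $e_i\otimes e_i^*$ generates the $\g$-module $V_i\otimes V_i^*$. Hence $\gr J$ contains the coefficients of $u^{-r}$, $r>v_i$, of all matrix entries of $g(u)$ in $V_i$.

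Let $\mathcal S\subset G_1[[u^{-1}]]$ be the zero scheme of these coefficients. It is of finite type, and its underlying set is $\W^\lambda$ by Section \ref{truncated}. By Proposition \ref{onto}, $\W^\lambda\subset\Spec\gr\overline Y\subset\mathcal S$. So it suffices to show that the tangent space to $\mathcal S$ at a point $g$ of type $\lambda$ has dimension at most $\langle\lambda,2\rho\rangle$.

Write $g=b\,u^\lambda\,b'$, where $b$ and $b'$ are $\C[[u]]$-points of the simply connected cover of $G$. A tangent vector is an element $\xi\in u^{-1}\g[u^{-1}]$ such that $\xi g$ has a pole of order at most $v_i$ in each $V_i$. Put $\eta=b^{-1}\xi b$. The class of $\eta$ modulo $\g[[u]]$ determines $\xi$, and $\eta\,u^\lambda$ has a pole of order at most $v_i$ in $V_i$.

Let $\eta_0$ and $\eta_\alpha$ be the Cartan and the root components of $\eta$. On the lowest weight vector $e_i^-\in V_i$, the element $u^\lambda$ acts as $u^{-v_i}$. Applying $\eta\,u^\lambda$ to all $e_i^-$, we see that $\eta_0$ and $\eta_\alpha$, $\alpha>0$, have no poles. For $\alpha>0$, choose $i$ such that the root vector $e_\alpha$ does not annihilate $e_i^-$. Applying $\eta\,u^\lambda$ to $e_\alpha e_i^-$, we see that $\eta_{-\alpha}$ has a pole of order at most $\langle\lambda,\alpha\rangle$. So the tangent space has dimension at most $\sum_{\alpha>0}\langle\lambda,\alpha\rangle=\langle\lambda,2\rho\rangle$.
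\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements about $\W^\lambda$ are Theorem \ref{classical} and \eqref{grA}. Let $I$ be the kernel of the surjection $\overline Y\to\A^\lambda(c)$ from Proposition \ref{onto}. Then $\gr I$ is the kernel of $\gr\overline Y\to\C[\W^\lambda]$. By Lemma \ref{generic}, it is a finitely generated module supported on a proper closed subset of $\W^\lambda$. So the Gelfand--Kirillov dimension of the left $\overline Y$-module $I$ is less than $\dim\W^\lambda$.

By Theorem \ref{known}, $Y^\lambda(Z)$ is a quotient of $\overline Y$, and it is a domain of dimension $\dim\W^\lambda$. Every nonzero left ideal of $Y^\lambda(Z)$ contains a free submodule, so it has this dimension too. Therefore the image of $I$ in $Y^\lambda(Z)$ is zero, and we get a surjection $\A^\lambda(c)\to Y^\lambda(Z)$. Since $\gr\A^\lambda(c)$ is a domain, every proper quotient of $\A^\lambda(c)$ has dimension less than $\dim\W^\lambda$. So this surjection is an isomorphism.
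\end{proof}

As in the centralizer construction, the whole Yangian is recovered when $m$ grows.

\begin{cor}
For every $r$ and all sufficiently large $m$ (even, if $\g$ is orthogonal), the homomorphism $\Phi:Y(\g)\to\A_m$ is injective on the $r$-th term of the filtration.
\end{cor}

\begin{proof}
The slices $\W^{(m)}$ increase with $m$, and their union is $G_1[u^{-1}]$. This group maps onto every finite jet quotient of $G_1[[u^{-1}]]$, because $G$ is generated by root subgroups. The functions of degree at most $r$ form a finite-dimensional space, so for large $m$ they restrict injectively to $\W^{(m)}$. Now apply Proposition \ref{onto} with $\lambda=(m)$.
\end{proof}

\end{document}
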